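\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Explicit Moment Conditions and Range Theorems]
{Explicit Moment Conditions and Range Theorems for Radon Transforms on Affine Grassmann Manifolds of Arbitrary Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
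Let $\cR^{(p,q)}$ be the Radon transform from $p$-planes to $q$-planes in $\R^n$. For $p+q=n-1$, Gonzalez and Kakehi described its range on the Schwartz space by moment conditions, which require a sequence of integral equations to be solvable. We replace these by explicit differential equations of the least possible order. We then find the range for all $p<q<n$, on smooth functions with any polynomial rate of decay for which the transform converges. This includes the critical rates, where a condition on truncated moments appears. We also find the range on functions and distributions supported on the planes meeting a convex body, and the range of the dual transform in the exceptional case $p+q=n$.
\end{abstract}

\maketitle

\section{Introduction.}

This paper determines the range of the Radon transform between affine Grassmann manifolds with no assumption on their ranks and no assumption of rapid decrease.

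Let $G(d,n)$ be the manifold of $d$-planes in $\R^n$, and $G_{d,n}$ that of $d$-dimensional subspaces. We write a plane as $(\sigma,x)$, with $\sigma\in G_{d,n}$ and $x\in\sigma^\perp$. For $0\le p<q<n$, the transform $\cR=\cR^{(p,q)}$ integrates a function over the $p$-planes contained in a $q$-plane:
\begin{equation}
\cR f(\eta,v)=\int_{\sigma\subset\eta}\int_{\sigma^\perp\cap\eta}f(\sigma,v+x)\,dx\,d\sigma ,
\end{equation}
where $d\sigma$ is the invariant probability measure. Since
$$\dim G(q,n)-\dim G(p,n)=(q-p)(n-1-p-q),$$
there are three cases. Gonzalez and Kakehi found the range on the Schwartz space $\cS$ in two of them.

\begin{theorem}[{\cite[Theorem 7.7]{GK1}, \cite[Theorem 3.1]{GK3}}]\label{T:GK}
Let $\varphi\in\cS(G(q,n))$. If $p+q\le n-2$, then $\varphi\in\cR\cS(G(p,n))$ exactly when $\Omega\varphi=0$, for a certain invariant differential operator $\Omega$ of order $2p+4$. If $p+q=n-1$, then $\varphi\in\cR\cS(G(p,n))$ exactly when, for every $k\ge0$, the equation
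\begin{equation}
\int_{\eta^\perp}\varphi(\eta,v)\langle v,y\rangle^k\,dv=\int_{\sigma\subset\eta}P_k(\sigma,y)\,d\sigma,\qquad(\eta,y)\in G(q,n),\tag{$H'$}
\end{equation}
has a smooth solution $P_k$ which is a homogeneous polynomial of degree $k$ in $y$.
\end{theorem}

For $p=0$ the second assertion is Helgason's theorem \cite{He1}. Our main result, Theorem~\ref{T:main}, improves Theorem~\ref{T:GK} in three ways.

First, the unknown functions $P_k$ are eliminated. The $k$th condition becomes an explicit system of differential equations of order $k+p+1$ for the $k$th moment of $\varphi$. No equation of lower order holds (Theorem~\ref{T:order}).

Second, all pairs $p<q$ are covered. For $p+q\ge n$ the transform is onto.

Third, $f$ need only decay like $|x|^{-\mu}$, with the corresponding bounds on its derivatives. Here $\mu$ is any number greater than $q-p$, which is the whole range in which $\cR f$ converges. For $p+q=n-1$ the range is cut out by the conditions on the moments which converge, except when $\mu-n+p$ is a nonnegative integer. At these critical rates there is exactly one further condition, on the first divergent moment.

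Theorems~\ref{T:cpt1} and~\ref{T:cpt2} treat compactly supported functions and distributions. For these the moment conditions alone describe the range for all $p<q$, and there is no loss of support. Finally, Theorem~\ref{T:dual} gives the range of the dual transform for $p+q=n$. This is the exceptional case excluded from the range theorem of \cite{GK2}, which assumes $p+q>n$.

Finitely many moment conditions have been studied for the hyperplane transform ($p=0$, $q=n-1$). Solmon \cite{So} and Madych and Solmon \cite{MS} related them to the decay of $f$, and Katsevich \cite{Kat} found the range on functions with an asymptotic expansion in integer powers of $|x|$. For $p=0$, the results on compact supports go back to Helgason \cite{He1,He2} and Hertle \cite{Her}. For $p>0$, Rubin \cite{Ru1,Ru2} and Rubin and Wang \cite{RW} proved existence, injectivity, inversion and support theorems under weak decay assumptions, but we know of no range theorem under such assumptions. As in \cite{GK1,GK3}, we use the partial Fourier transform and invert a compact Radon transform in each hyperplane. The main new ingredient is Lemma~\ref{L:euler}, which extends a moment canonically from $\eta^\perp$ to $\R^n$. Theorem~\ref{T:GK} is not used in the proofs.

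\section{The Compact Transform and the Projection-Slice Theorem, Revisited.}

Let $X_{ij}$ and $E_j$ be the infinitesimal rotations and translations which span the Lie algebra $\mathfrak m(n)$ of the motion group $M(n)$. In $U(\mathfrak m(n))\otimes\bigwedge\R^n$ put $X=\sum_{i<j}X_{ij}\,e_i\wedge e_j$ and $E=\sum_jE_je_j$. The Pfaffians $W_I$ and $V_J$ are defined by
$$X^r=r!\sum_{|I|=2r}W_I\,e_I,\qquad E\wedge X^r=r!\sum_{|J|=2r+1}V_J\,e_J .$$
The operators $\Omega_0=\sum_{|I|=2p+2}W_I^2$ and $\Omega=\sum_{|J|=2p+3}V_J^2$ are $O(n)$-invariant. The second is the operator in Theorem~\ref{T:GK}.

The compact transform $R:C^\infty(G_{p,n})\to C^\infty(G_{q,n})$ is given by $Rh(\eta)=\int_{\sigma\subset\eta}h(\sigma)\,d\sigma$. We use the following known facts; see also \cite[\S3]{GK3}.

\begin{theorem}[\cite{Gr,Ka,GK1}]\label{T:compact}
Let $0\le p<q\le n$. There is a continuous $O(n)$-equivariant map $Q:C^\infty(G_{q,n})\to C^\infty(G_{p,n})$, which extends to distributions, such that $QR=1$ if $p+q\le n$ and $RQ=1$ if $p+q\ge n$. If $p+q<n$, the range of $R$ is the kernel of $\Omega_0$, and this is a proper subspace.
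\end{theorem}

Boundedness in a space of smooth functions always refers to its Fr\'echet topology, and so does the symbol $O(\cdot)$.

\begin{lemma}\label{L:gap}
Let $p+q<n$. If $\Omega_0$ maps a subset of $C^\infty(G_{q,n})$ to a bounded set, then so does $1-RQ$.
\end{lemma}

\begin{proof}
The $O(n)$-module $L^2(G_{q,n})$ is multiplicity free. Hence $1-RQ$ is $0$ on the irreducible summands killed by $\Omega_0$, and $1$ on the others. The eigenvalue of $\Omega_0$ on a summand is a fixed polynomial, with rational coefficients, in the highest weight. So the nonzero eigenvalues are bounded away from $0$, and $\|(1-RQ)\phi\|\le C\|\Omega_0\phi\|$ in each Sobolev norm.
\end{proof}

Let $\cP_k(d)$ be the space of smooth functions on $G(d,n)$ which are homogeneous polynomials of degree $k$ on each fiber. For a function $f$ on $G(d,n)$ and $y\in\sigma^\perp$ put
$$\wt f(\sigma,y)=\int_{\sigma^\perp}f(\sigma,x)e^{-i\langle x,y\rangle}dx,\qquad
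M_k^rf(\sigma,y)=\int_{x\in\sigma^\perp,\ |x|\le r}f(\sigma,x)\langle x,y\rangle^kdx,$$
and let $M_k=M_k^\infty$. The map $f\mapsto\wt f$ is an automorphism of $\cS$, and for $f\in\cS$ the Taylor series of $\wt f$ at $y=0$ is $\sum_k(-i)^kM_kf/k!$.

For $y\ne0$ let $R^y$ be the compact transform of the Euclidean space $y^\perp$. Define $R_k:\cP_k(p)\to\cP_k(q)$ by $R_kP(\eta,y)=\int_{\sigma\subset\eta}P(\sigma,y)\,d\sigma$. The map $\cR:\cS\to\cS$ is continuous, and Fubini's theorem gives (\cite[\S3]{GK3})
\begin{equation}\label{E:slice}
\wt{\cR f}(\cdot,y)=R^y\wt f(\cdot,y),\qquad M_k\cR f=R_kM_kf,\qquad f\in\cS(G(p,n)).
\end{equation}

Let $G'(d,n)$ be the complement of the zero section in $G(d,n)$. For $F\in C^\infty(G'(q,n))$ consider the condition
\begin{equation}
F(\cdot,y)\ \text{ lies in the range of $R^y$ for every } y\ne0.\tag{$S$}
\end{equation}
It always holds if $p+q\ge n-1$. The partial Fourier transform commutes with rotations and turns $E_j$ into multiplication by $-iy_j$. Therefore
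\begin{equation}\label{E:VJ}
\wt{V_J\varphi}(\cdot,re_n)=\pm ir\,W_{J\setminus\{n\}}\wt\varphi(\cdot,re_n)\quad\text{if } n\in J,
\end{equation}
and the left side is $0$ if $n\notin J$. By Theorem~\ref{T:compact} in $\R^{n-1}$ and rotation invariance, for $p+q\le n-2$ we get
\begin{equation}\label{E:OmegaS}
\wt\varphi\text{ satisfies }(S)\iff\wt{\Omega\varphi}=0\text{ on }G'(q,n).
\end{equation}

\begin{lemma}\label{L:slice}
If $F$ satisfies $(S)$, then $F(\cdot,y)=R^yh(\cdot,y)$ for some $h\in C^\infty(G'(p,n))$. If $F$ runs over a bounded subset of $\cS(G(q,n))$ whose members satisfy $(S)$ and vanish for $|y|\le1/2$, then $h$ can be chosen in a bounded subset of $\cS(G(p,n))$.
\end{lemma}

\begin{proof}
We follow \cite[\S3]{GK3}. Let $Q'$ be the operator $Q$ of $\R^{n-1}=e_n^\perp$, and put
$$h(g\sigma,rge_n)=Q'[\eta\mapsto F(g\eta,rge_n)](\sigma),\qquad g\in O(n),\ \sigma\in G_{p,n-1},\ r>0 .$$
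This is well defined because $Q'$ is $O(n-1)$-equivariant. It is smooth because $Q'$ is continuous and $(g,\sigma,r)\mapsto(g\sigma,rge_n)$ is a surjective submersion. On functions vanishing for $r\le1/2$, the Schwartz topology is given by the seminorms $\sup r^N|\partial_r^lDh|$, with $D$ a differential operator in $(g,\sigma)$. So the second assertion also follows from the continuity of $Q'$.
\end{proof}

\section{The range of the Radon transform on affine Grassmannians: arbitrary ranks}

Fix $\sigma_0\in G_{d,n}$. For $s\in\R$, let $\cS^s(G(d,n))$ be the space of smooth functions $f$ such that
$$|D_g\,\partial_x^\alpha\,[f(g\sigma_0,gx)]|\le C_{D,\alpha}(1+|x|)^{-(n-d)-s-|\alpha|},\qquad g\in O(n),\ x\in\sigma_0^\perp,$$
for all $\alpha$ and all differential operators $D$ on $O(n)$. Put $\cS^\infty=\bigcap_s\cS^s=\cS$. These spaces are stable under $\mathfrak m(n)$, and $M_kf$ converges for $k<s$. The transform $\cR$ converges on $\cS^s(G(p,n))$ if and only if $s>q-n$, as the function $(1+|x|^2)^{(p-q)/2}$ shows.

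From now on $m=n-q$. Let $\Xi$ be the set of real $m\times n$ matrices of rank $m$. For a function $F$ on $G(q,n)$ or $G'(q,n)$ put
$$F^\flat(\xi,u)=\det(\xi\xi^T)^{-p/2}F(\ker\xi,\xi^Tu),\qquad\xi\in\Xi,\ u\in\R^m .$$
Let $\partial_\xi$ be the $m\times n$ matrix $(\partial/\partial\xi_{ij})$, and let
$$L_j=\sum_{i=1}^m\frac{\partial^2}{\partial\xi_{ij}\,\partial u_i},\qquad 1\le j\le n .$$
For $P\in\cP_k(q)$ we denote by $D_kP$ the family of functions
\begin{equation}\label{E:Dk}
\Delta\,L_{j_1}\cdots L_{j_k}P^\flat,\qquad \Delta\text{ a minor of order $p+1$ of }\partial_\xi,\quad 1\le j_1,\dots,j_k\le n .
\end{equation}
These depend on $\xi$ alone, and $D_k$ is a differential operator of order $k+p+1$ on the coefficients of $P$. The family is empty if $p+q\ge n$. Our moment condition on $\varphi\in\cS^s(G(q,n))$ is the following, where $\Z^+=\{0,1,2,\dots\}$.

\medskip
\noindent$(H_s)$: {\it $D_kM_k\varphi=0$ for all $k\in\Z^+$ with $k<s$. If $s\in\Z^+$, then in addition $D_sM_s^r\varphi$ is bounded in $C^\infty(\Xi)$ for $r\ge1$.}
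\medskip

For $p=0$ and $q=n-1$, the equation $D_kM_k\varphi=0$ says that the homogeneous extension of the $k$th moment to $\R^n\setminus\{0\}$ is killed by all derivatives of order $k+1$. This is the classical condition.

\begin{theorem}\label{T:main}
Let $0\le p<q<n$ and $q-n<s\le\infty$. Then $\cR\,\cS^s(G(p,n))$ is equal to
\begin{enumerate}
\item[(i)] $\cS^s(G(q,n))$, if $p+q\ge n$;
\item[(ii)] $\{\varphi\in\cS^s(G(q,n)):\varphi\text{ satisfies }(H_s)\}$, if $p+q=n-1$;
\item[(iii)] $\{\varphi\in\cS^s(G(q,n)):\Omega\varphi=0\}$, if $p+q\le n-2$.
\end{enumerate}
In cases {\rm(ii)} and {\rm(iii)}, $\cR$ is injective on $\cS^s(G(p,n))$.
\end{theorem}

We deduce the theorem from three propositions. The first two are proved in Section~\ref{S:diff} and the third in Section~\ref{S:dyadic}.

\begin{proposition}\label{P:alg}
The range of $R_k$ is the kernel of $D_k$. There is a continuous linear map $Q_k:\cP_k(q)\to\cP_k(p)$ such that $1-R_kQ_k$ vanishes on $\ker D_k$ and is bounded on every set on which $D_k$ is bounded.
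\end{proposition}

For $p+q\le n-2$, let $\cJ F$ be the family of functions on $\Xi\times(\R^m\setminus\{0\})$ obtained by applying to $F^\flat$ the minors of order $p+2$ of the $m\times(n+1)$ matrix $(\partial_\xi\,|\,u)$. The entries of this matrix commute.

\begin{proposition}\label{P:J}
Let $p+q\le n-2$. If $F$ satisfies $(S)$, then $\cJ F=0$. For $P\in\cP_k(q)$, each member of $D_kP$ is a fixed linear combination of derivatives of members of $\cJ P$.
\end{proposition}

On $G(d,n)$ put $\Lambda_jf(\sigma,x)=2^{-j(n-d)}f(\sigma,2^{-j}x)$. Then $\cR\Lambda_j=\Lambda_j\cR$ and $\wt{\Lambda_jf}(\sigma,y)=\wt f(\sigma,2^jy)$. Fix $\chi\in C^\infty(\R)$ with $\chi(r)=1$ for $r\le1$ and $\chi(r)=0$ for $r\ge2$, and put $\chi_1(r)=\chi(r)-\chi(2r)$. For $f\in\cS^s$ we take $\wt f$ in the sense of tempered distributions on the fibers.

\begin{proposition}\label{P:dyadic}
Let $d-n<s<\infty$. A function $f$ belongs to $\cS^s(G(d,n))$ if and only if
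\begin{equation}\label{E:dyadic}
f=\sum_{j\ge0}2^{-js}\Lambda_jf_j\quad\text{with $(f_j)$ bounded in }\cS(G(d,n)).
\end{equation}
For every such representation the following hold.
\begin{enumerate}
\item[(a)] $M_kf=\sum_j2^{j(k-s)}M_kf_j$ for $0\le k<s$.
\item[(b)] If $s\in\Z^+$, then $M_s^rf=\sum_{2^j\le r}M_sf_j+O(1)$ in $\cP_s(d)$, for $r\ge1$.
\item[(c)] The series $\wt f(\sigma,y)=\sum_j2^{-js}\wt f_j(\sigma,2^jy)$ converges in $L^1$ on each fiber and in $C^\infty(G'(d,n))$. Also $(1-\chi(2|y|))\wt f\in\cS$.
\item[(d)] In $C^\infty(G'(d,n))$ we have, for $N\in\Z^+$,
$$2^{Ns}\wt f(\sigma,2^{-N}y)=\sum_{0\le k<s}\frac{(-i)^k}{k!}2^{N(s-k)}M_kf+\frac{(-i)^s}{s!}M_s^{2^N}f+O(1),$$
where the term with $M_s^{2^N}f$ is present only if $s\in\Z^+$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In Steps 1--3 we assume $s<\infty$.

\underline{Step 1.} {\it If $f\in\cS^s$, then $\varphi=\cR f$ lies in $\cS^s$ and satisfies $(H_s)$, and $\wt\varphi$ satisfies $(S)$.}

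Write $f$ as in \eqref{E:dyadic}. Since $\cR|2^{-js}\Lambda_jf_j|\le C2^{-j(s+m)}$ and $s+m>0$, we may integrate term by term. Thus $\varphi=\sum2^{-js}\Lambda_j\cR f_j\in\cS^s$. By \eqref{E:slice} and Proposition~\ref{P:alg}, $D_kM_k\cR f_j=0$ for all $j$ and $k$. So (a) and (b) give $(H_s)$. By (c), $\wt\varphi(\cdot,y)=R^y\wt f(\cdot,y)$ for $y\ne0$, which gives $(S)$. It also gives injectivity when $p+q\le n-1$, since $R^y$ is then injective and $\wt f$ is an integrable function on each fiber.

\underline{Step 2.} {\it If $\varphi\in\cS^s$ satisfies $(H_s)$ and $\wt\varphi$ satisfies $(S)$, then $\varphi\in\cR\cS^s$.}

Write $\varphi=\sum2^{-js}\Lambda_j\varphi_j$. Define a bounded sequence $(g_j)$ in $\cS(G(p,n))$ by
$$\wt g_j=\chi(|y|)\sum_{0\le k\le s}\frac{(-i)^k}{k!}Q_kM_k\varphi_j .$$
Put $g=\sum2^{-js}\Lambda_jg_j$ and $\psi=\varphi-\cR g$. For $k\le s$ we have $M_k(\varphi_j-\cR g_j)=(1-R_kQ_k)M_k\varphi_j$. Hence (a), (b), $(H_s)$ and Proposition~\ref{P:alg} give
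\begin{align*}
M_k\psi&=(1-R_kQ_k)M_k\varphi=0&&(k<s),\\
M_s^r\psi&=(1-R_sQ_s)M_s^r\varphi+O(1)=O(1)&&(\text{if }s\in\Z^+).
\end{align*}
By (c) and (d), the formulas
$$\wt\psi_0=(1-\chi(2|y|))\wt\psi,\qquad\wt\psi_N(\eta,y)=\chi_1(|y|)\,2^{Ns}\wt\psi(\eta,2^{-N}y)\quad(N\ge1)$$
therefore define a bounded sequence $(\psi_N)$ in $\cS(G(q,n))$. Comparing Fourier transforms, we see that $\psi=\sum2^{-Ns}\Lambda_N\psi_N$. Each $\wt\psi_N$ satisfies $(S)$ and vanishes for $|y|\le1/2$. By Lemma~\ref{L:slice} and \eqref{E:slice}, $\psi_N=\cR f_N$ with $(f_N)$ bounded in $\cS$. Then $f=g+\sum2^{-Ns}\Lambda_Nf_N$ lies in $\cS^s$, and $\cR f=\varphi$.

Condition $(S)$ is void for $p+q\ge n-1$, and $(H_s)$ is void for $p+q\ge n$. This proves (i) and (ii).

\underline{Step 3.} Let $p+q\le n-2$ and $\varphi\in\cS^s$. By (c), $\wt\varphi$ is smooth on $G'(q,n)$, so \eqref{E:OmegaS} applies, and $\wt{\Omega\varphi}$ is integrable on the fibers. Thus $\Omega\varphi=0$ if and only if $\wt\varphi$ satisfies $(S)$. To prove (iii) it remains to show that this implies $(H_s)$.

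Apply $\cJ$ to the expansion (d) of $\wt\varphi$. The left side gives $0$, by Proposition~\ref{P:J}. If $s\in\Z^+$, then $M_s^{2^N}\varphi=O(N+1)$ by (b). Letting $N\to\infty$ and comparing rates of growth, we obtain $\cJ M_k\varphi=0$ successively for all $k<s$. If $s\in\Z^+$, what is left says that $\cJ M_s^{2^N}\varphi$ is bounded, and then so is $\cJ M^r_s\varphi$, by (b). The second part of Proposition~\ref{P:J} now gives $(H_s)$.

\underline{Step 4.} Let $s=\infty$. If $p+q\le n-1$, we apply the result just proved to all large nonintegral $s$. By injectivity the preimage does not depend on $s$, so it lies in $\cS$.

Suppose that $p+q\ge n$. For a smooth function $h$ on $G_{d,n}\times\R^n$, rapidly decreasing with all its derivatives, put $\Pi h(\sigma,x)=\int_\sigma h(\sigma,x+z)\,dz$. Then $\Pi h\in\cS(G(d,n))$. With $R$ and $Q$ acting in the first variable, Fubini's theorem gives $\cR\Pi=\Pi R$. Hence
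\begin{equation}\label{E:lift}
\cR(\Pi Qh)=\Pi h
\end{equation}
for $h$ on $G_{q,n}\times\R^n$. The choice $h(\eta,x)=\varphi(\eta+x)\exp(-\pi|\pr_\eta x|^2)$ has $\Pi h=\varphi$, and this completes the proof.
\end{proof}

\begin{remark}
In case (ii) no part of $(H_s)$ can be omitted. There is $P\in\cP_k(q)$ with $D_kP\ne0$ (Theorem~\ref{T:order}). Define $\varphi_0$ by $\wt\varphi_0=\chi(|y|)P$. All its moments vanish except the $k$th, and $D_kM_k\varphi_0\neq0$. For $s=k$, the function $\sum_j(j+1)^{-1}2^{-js}\Lambda_j\varphi_0$ violates only the condition on $M_s^r$. Its partial sums lie in the range and converge to it in $\cS^s$. So the range in (ii) is closed if and only if $s\notin\Z^+$.
\end{remark}

\begin{remark}
In case (iii) the moment conditions do not suffice, even on $\cS$. It is enough to take $\wt\varphi\in C_c^\infty(G'(q,n))$ violating $(S)$. For $p=0$ this was shown by Gonzalez \cite{Go}.
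\end{remark}

\section{Differential operators in homogeneous coordinates}\label{S:diff}

In this section we prove Propositions~\ref{P:alg} and~\ref{P:J}, and show that the order of $D_k$ is optimal. Let $Y$ run over the $n\times p$ matrices with orthonormal columns. For $h\in C^\infty(G_{p,n})=\cP_0(p)$ we have
\begin{equation}\label{E:delta}
(Rh)^\flat(\xi)=c\int h(\spn Y)\,\delta(\xi Y)\,dY
\end{equation}
with a constant $c>0$. Indeed, $Y\mapsto\xi Y$ is a submersion along its zero set, and both sides are multiplied by $|\det g|^{-p}$ when $\xi$ is replaced by $g\xi$, $g\in GL(m)$. If the rows of $\xi$ are orthonormal, then $\delta(\xi Y)\,dY$ is an invariant measure on the frames in $\ker\xi$, whose mass does not depend on $\xi$.

The determinantal description of the range of $R$ in the next lemma is known; see \cite{GGR,Os}. We need it together with an estimate.

\begin{lemma}\label{L:k0}
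Proposition~\ref{P:alg} holds for $k=0$, with $Q_0=Q$.
\end{lemma}

\begin{proof}
We may assume $p+q<n$. On a function or distribution of the form $H(\xi Y)$, where $H=H(A)$, the matrix $\partial_\xi$ acts as $\partial_AY^T$. As $Y$ has only $p$ columns, its minors of order $p+1$ act as $0$. So $D_0R=0$ by \eqref{E:delta}.

On $\Xi$, the element $X$ acts as $\pm\sum_{i=1}^m\xi_i\wedge\partial_i$, where $\xi_i=\sum_j\xi_{ij}e_j$ and $\partial_i=\sum_je_j\,\partial/\partial\xi_{ij}$. All the $\xi_i$ and $\partial_i$ anticommute, because $e_j\wedge e_j=0$. Hence
\begin{equation}\label{E:pf}
X^r=\pm r!\sum_{i_1<\dots<i_r}\xi_{i_1}\wedge\dots\wedge\xi_{i_r}\wedge\partial_{i_1}\wedge\dots\wedge\partial_{i_r}.
\end{equation}
Taking $r=p+1$, we see that $(\Omega_0\phi)^\flat$ is obtained by applying a differential operator to $D_0\phi$. Now use Theorem~\ref{T:compact} and Lemma~\ref{L:gap}.
\end{proof}

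For $y\in\R^n$ put $L_y=\sum_jy_jL_j$. For $P\in\cP_k(q)$ and $g\in GL(m)$ we have
\begin{equation}\label{E:cov}
P^\flat(g\xi,u)=|\det g|^{-p}P^\flat(\xi,g^Tu).
\end{equation}
The operator $L_y$ is invariant under $(\xi,u)\mapsto(g\xi,(g^T)^{-1}u)$. So $L_y^kP^\flat$, which does not depend on $u$, is of the form $\phi^\flat$ with $\phi\in C^\infty(G_{q,n})$. If $m>p$ we can therefore define a smooth function $TP$ on $G_{q,n}\times\R^n$, a homogeneous polynomial of degree $k$ in the second variable, by
$$TP(\cdot,y)^\flat=c_k^{-1}L_y^kP^\flat,\qquad c_k=\prod_{l=1}^kl\,(m-p+l-1)\neq0 .$$

\begin{lemma}\label{L:euler}
If $m>p$, then $TP(\eta,y)=P(\eta,y)$ for all $y\in\eta^\perp$.
\end{lemma}

\begin{proof}
Fix $\xi$ with kernel $\eta$, and let $y=\xi^Tw$ with $0\ne w\in\R^m$. We must show that $L_y^kP^\flat(\xi)=c_kP^\flat(\xi,w)$. For small $a\in\R^m$ we have $\xi+ay^T=(1+aw^T)\xi$. So by \eqref{E:cov},
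$$L_y^kP^\flat(\xi)=(\partial_a\cdot\partial_u)^k\Big[(1+a\cdot w)^{-p}P^\flat\big(\xi,u+(a\cdot u)w\big)\Big]_{a=0}.$$
This is linear in the polynomial $P^\flat(\xi,\cdot)$. The powers $(t\cdot u)^k$ with $t\cdot w=1$ span the homogeneous polynomials of degree $k$, so we may assume that $P^\flat(\xi,u)$ is such a power. With $z=t+a$, the bracket becomes $(z\cdot w)^{-p}(z\cdot u)^k$. Euler's identity gives
$$(\partial_z\cdot\partial_u)\big[(z\cdot w)^{-p}(z\cdot u)^l\big]=l\,(m-p+l-1)\,(z\cdot w)^{-p}(z\cdot u)^{l-1}.$$
Applying this $k$ times and putting $z=t$, we obtain $c_k=c_kP^\flat(\xi,w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:alg}]
We first show that $D_kR_k=0$. An element of $\cP_k(p)$ extends to $G_{p,n}\times\R^n$ by orthogonal projection onto $\sigma^\perp$. It is therefore a finite sum of functions $h(\sigma)\langle x,\cdot\rangle^k$ with $x\in\R^n$. If $P$ is the image of such a function under $R_k$, then $P^\flat=(u\cdot\xi x)^k\,\Phi(\xi)$ with $\Phi=(Rh)^\flat$. For any function $\Phi$ of $\xi$, differentiation gives
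$$L_y\big[(u\cdot\xi x)^l\Phi\big]=l\,(u\cdot\xi x)^{l-1}\big(Z+(m+l-1)\langle x,y\rangle\big)\Phi,$$
where $Z\Phi(\xi)=\frac d{dt}\Phi(\xi(1+txy^T))|_{t=0}$. Thus $L_y^kP^\flat$ is a polynomial in $Z$ applied to $(Rh)^\flat$. The span of the minors of order $p+1$ of $\partial_\xi$ is stable under the right action of $GL(n)$, so $Z$ preserves their common kernel. By Lemma~\ref{L:k0}, they kill $L_y^kP^\flat$ for every $y$. This means that $D_kP=0$.

If $m\le p$, put $TP(\eta,y)=P(\eta,\pr_{\eta^\perp}y)$. In both cases $TP$ extends $P$. Define $Q_kP(\sigma,y)=Q[TP(\cdot,y)](\sigma)$ for $y\in\sigma^\perp$. Then
$$(1-R_kQ_k)P(\eta,y)=(1-RQ)[TP(\cdot,y)](\eta),\qquad y\in\eta^\perp .$$
If $m\le p$, the right side is $0$. If $m>p$, apply $D_0$ to the coefficients of the polynomial $y\mapsto TP(\cdot,y)$. The results are constant multiples of the members of $D_kP$. The remaining assertions thus follow from Lemma~\ref{L:k0}.
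\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:J}]
Take $h$ from Lemma~\ref{L:slice}, and put $h_Y(y)=h(\sigma,\pr_{\sigma^\perp}y)$ with $\sigma=\spn Y$. By \eqref{E:delta},
$$F^\flat(\xi,u)=c\int h_Y(\xi^Tu)\,\delta(\xi Y)\,dY,\qquad u\ne0 ,$$
and the first factor is smooth near $\xi Y=0$. After approximating $\delta$, it suffices to consider functions $H(\xi Y,\xi^Tu)$ with $H=H(A,y)$ smooth. On these, $(\partial_\xi\,|\,u)$ acts as
$$(\partial_A\,|\,u)\begin{pmatrix}Y^T&0\\ \partial_y^T&1\end{pmatrix}.$$
All entries commute and the first factor has $p+1$ columns. So the minors of order $p+2$ vanish, and $\cJ F=0$.

Since $[L_j,u_i]=\partial/\partial\xi_{ij}$, the commutator with $L_j$ replaces the column $u$ of a minor by the $j$th column of $\partial_\xi$, and kills the minors without that column. Hence a minor of order $p+2$, applied to $\Phi=L_{j_1}\cdots L_{j_k}P^\flat$, gives a combination of derivatives of members of $\cJ P$. Let $\Delta$ be as in \eqref{E:Dk}. Since $m\ge p+2$, we can enlarge it to a minor $\Delta'$ by adding a row $i$ and the column $u$. As $\Phi$ does not depend on $u$, we have $\Delta\Phi=\pm\partial_{u_i}\Delta'\Phi$.
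\end{proof}

We now regard $\cP_k(q)$ as the space of sections of a vector bundle over $G_{q,n}$.

\begin{theorem}\label{T:order}
Let $p+q=n-1$. Then $D_k\ne0$. On the other hand, every jet of order $k+p$ of this bundle is the jet of $M_k\cR f$ for some $f\in\cS(G(p,n))$. Thus the $k$th moments of the functions in the range satisfy no nontrivial differential equation of order less than $k+p+1$.
\end{theorem}

\begin{proof}
Here $m=p+1\le q$. We use the chart $\xi=(1_m\,|\,A)$, with $A$ an $m\times q$ matrix, and represent $P$ by the function $P^\flat$ of $(A,u)$. Near $A=0$ its coefficients are arbitrary smooth functions of $A$. The members of \eqref{E:Dk} which involve only the columns of $A$ show that $D_k\ne0$.

The map $M_k:\cS\to\cP_k(p)$ is onto, so $M_k\cR\cS=R_k\cP_k(p)$. Call a polynomial in $(A,u)$, homogeneous of degree $k$ in $u$, {\it attained} if each of its finite jets at $A=0$ is the jet of an element of $R_k\cP_k(p)$. By rotation invariance it suffices to show that all polynomials of bidegree $(d,k)$ with $d\le k+p$ are attained.

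Let $b$ be a test function on the $m\times p$ matrices $B$, and $\kappa$ a test function on the $q\times p$ matrices $\tau$ of rank $p$. For $Y=\binom{-B}{\tau}$ we have $\xi Y=A\tau-B$. By \eqref{E:delta} and polar coordinates in $Y$, the function
$$\int b(B)\kappa(\tau)\,\delta(\xi Y)\,dB\,d\tau=\int b(A\tau)\kappa(\tau)\,d\tau$$
represents an element of the range of $R$. Jet spaces have finite dimension, so we may let $\kappa$ tend to a point mass. It follows that $(\operatorname{tr}C^TA)^d$ is attained whenever $\operatorname{rank}C\le p$. In the Fischer inner product, the orthogonal complement of these powers consists of the polynomials vanishing on all such $C$. By the second fundamental theorem of invariant theory, these form the ideal $\mathcal I$ generated by the minors of order $m$. So each homogeneous polynomial $a(A)$ equals $a'+a''$, with $a'$ attained and $a''\in\mathcal I$, both of the same degree. If $d\le p$ then $a''=0$, which settles the case $k=0$.

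The functions $u_i$ and $(A^Tu)_j$ are the coordinates of $y=\xi^Tu$. Multiplication by one of them maps the range of $R_{k-1}$ into that of $R_k$. Consider $a(A)u_iu^\gamma$, of bidegree $(d,k)$. The term $a'u_iu^\gamma$ is attained. By Cramer's rule, $u_ia''=\sum_j(A^Tu)_j\,a_j(A)$ with $a_j$ of degree $d-1$. Since $a_ju^\gamma$ has bidegree $(d-1,k-1)$, induction on $k$ finishes the proof.
\end{proof}

\section{Behavior of $\wt f$ near the zero section}\label{S:dyadic}

The proof below uses the standard dyadic decomposition of a symbol. The truncated moment plays the part of the cancellation condition on a Calder\'on--Zygmund kernel.

\begin{proof}[Proof of Proposition~\ref{P:dyadic}]
We lift all functions to $O(n)\times\sigma_0^\perp$. Differentiation on $O(n)$ commutes with $\Lambda_j$, with $M_k^r$ and with the Fourier transform, so only the fiber variables need attention.

If $f\in\cS^s$, take $f_0=\chi(|x|)f$ and $f_j=2^{js}\chi_1(|x|)\Lambda_{-j}f$ for $j\ge1$. These are supported in $|x|\le2$, have uniformly bounded derivatives, and satisfy \eqref{E:dyadic}. Conversely, \eqref{E:dyadic} implies $f\in\cS^s$, because for $\nu=n-d+s+|\alpha|>0$ we have
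$$\sum_{j\ge0}2^{-j\nu}(1+2^{-j}|x|)^{-\nu-1}\le C(1+|x|)^{-\nu}.$$

Part (a) follows by termwise integration. For (b), note that $M_s^rf=\sum_jM_s^{2^{-j}r}f_j$. Uniformly in $j$, we have $M_s^tf_j=M_sf_j+O(1/t)$ for $t\ge1$ and $M_s^tf_j=O(t)$ for $t<1$. The errors sum to $O(1)$.

The $j$th term of the series in (c) has $L^1$ norm $O(2^{-j(s+n-d)})$. On $|y|\ge\varepsilon$, each of its Schwartz seminorms decreases faster than any power of $2^{-j}$. This proves (c).

Finally,
$$2^{Ns}\wt f(\sigma,2^{-N}y)=\sum_j2^{(N-j)s}\wt f_j(\sigma,2^{j-N}y).$$
The terms with $j>N$ sum to $O(1)$ in $C^\infty(G'(d,n))$, by rapid decrease. Let $l$ be the least element of $\Z^+$ greater than $s$. Uniformly in $j$ and in $0<\varepsilon\le1$, Taylor's formula gives, in $C^\infty$,
$$\wt f_j(\sigma,\varepsilon y)=\sum_{0\le k<l}\frac{(-i\varepsilon)^k}{k!}M_kf_j(\sigma,y)+O(\varepsilon^l).$$
Use this for $j\le N$ with $\varepsilon=2^{j-N}$. The remainders contribute $O(\sum_{j\le N}2^{(j-N)(l-s)})=O(1)$. The coefficient of $(-i)^k/k!$ is $\sum_{j\le N}2^{(N-j)(s-k)}M_kf_j$. It equals $2^{N(s-k)}M_kf+O(1)$ if $k<s$, by (a), and $M_s^{2^N}f+O(1)$ if $k=s$, by (b). This proves (d).
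\end{proof}

\section{Compact Supports I}

In this section $p+q\le n-1$. For a compact convex set $K\subset\R^n$, let $K_d$ be the set of $d$-planes meeting $K$. Let $\cD_K(G(d,n))$ and $\cE'_K(G(d,n))$ be the spaces of smooth functions and of distributions supported in $K_d$. On the space $\cE'$ of compactly supported distributions, $\cR$ is defined as the transpose of the dual transform
$$\cR^*\phi(\sigma,x)=\int_{\eta\supset\sigma}\phi(\eta+x)\,d\eta .$$
For $\varphi\in\cE'(G(q,n))$, the moment $M_k\varphi$ is a distribution section over $G_{q,n}$, and $D_k$ can be applied to it. Put
$$\cN=\{\varphi\in\cE'(G(q,n)):D_kM_k\varphi=0\text{ for all }k\in\Z^+\}.$$
This space is weak$^*$ closed. We shall use the support theorem \cite[Theorem 6.2 and Corollary 7.1]{GK3}: {\it if $p+q\le n-1$, $f\in\cS(G(p,n))$, and $\cR f$ is supported in $B_q$ for a closed ball $B$, then $f$ is supported in $B_p$.}

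\begin{theorem}\label{T:cpt1}
Let $p+q\le n-1$ and let $K$ be compact and convex. Then $\cR$ maps $\cD_K(G(p,n))$ bijectively onto $\cN\cap\cD_K(G(q,n))$, and $\cE'_K(G(p,n))$ bijectively onto $\cN\cap\cE'_K(G(q,n))$.
\end{theorem}

\begin{proof}
Clearly $\cR\cE'_K\subset\cE'_K$. We have $\cR C_c^\infty\subset\cN$, and so $\cR\cE'\subset\cN$ by density. The transform commutes with convolution over $M(n)$, so its injectivity on $\cS$ implies its injectivity on $\cE'$.

Let $\varphi\in\cN\cap\cD_K$. As in Helgason's argument for $p=0$, the series $\wt\varphi(\cdot,y)=\sum_k(-i)^kM_k\varphi(\cdot,y)/k!$ converges in $C^\infty$ for each $y\ne0$. By Proposition~\ref{P:alg} its terms lie in the range of $R^y$, which is closed. So $\wt\varphi$ satisfies $(S)$, and Theorem~\ref{T:main} gives $\varphi=\cR f$ with $f\in\cS$. A $p$-plane which misses $K$ lies in a hyperplane which misses $K$. It therefore misses some closed ball containing $K$. By the support theorem, $f\in\cD_K$.

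Next, $\cN$ is $M(n)$-invariant. For rotations this is clear from \eqref{E:Dk}. The $k$th moment of the translate of $\varphi$ by $z$ is $\sum_l\binom kl\langle z,y\rangle^{k-l}M_l\varphi$. Multiplication by $\langle z,y\rangle$ maps $\ker D_l$ into $\ker D_{l+1}$: this holds for smooth sections by Proposition~\ref{P:alg}, and then for distribution sections by regularization over $O(n)$. So $\cN$ is invariant under translations too. In particular $a*\varphi\in\cN$ for $a\in C_c(M(n))$ and $\varphi\in\cN$.

Choose closed balls $B',B$ with $K\subset\operatorname{int}B'$ and $B'\subset\operatorname{int}B$. By the smooth case and the open mapping theorem, there are $C$ and $N$ with $\sup|f|\le C\|\cR f\|_{C^N}$ for $f\in\cD_B$. By regularization, every $C^N$ function in $\cN$ supported in $B'_q$ is then the transform of a continuous function with compact support.

Now let $\varphi\in\cN\cap\cE'_K$. Let $\mathcal L$ be the sum of the squares of a basis of $\mathfrak m(n)$. It is an elliptic operator on $M(n)$. Cutting off a local fundamental solution of $\mathcal L^l$ gives $\delta_e=\mathcal L^la+b$, where $a$ and $b$ are supported near $e$, $b$ is smooth, and $a$ has any prescribed number of derivatives if $l$ is large. Thus
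$$\varphi=\mathcal L^l(a*\varphi)+b*\varphi .$$
Since $\varphi$ has finite order, we can arrange that $a*\varphi$ and $b*\varphi$ are $C^N$ functions in $\cN$ supported in $B'_q$. Hence $\varphi=\cR f$ with $f\in\cE'$. Applying the smooth case to regularizations of $\varphi$, with $K$ replaced by small convex neighborhoods, we find that $f$ is supported in $K_p$.
\end{proof}

\section{Compact Supports II}

When $p+q\ge n$ there are no moment conditions, and $\cR$ is not injective. A preimage with the right support can nevertheless be chosen.

\begin{theorem}\label{T:cpt2}
Let $p+q\ge n$, and let $K$ be a compact convex set with nonempty interior. Then $\cR$ maps $\cD_K(G(p,n))$ onto $\cD_K(G(q,n))$, and $\cE'_K(G(p,n))$ onto $\cE'_K(G(q,n))$.
\end{theorem}

\begin{remark}
The hypothesis on the interior cannot be dropped. If $\dim K=n-q$, then $K_q$ has interior points and $K_p$ has none.
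\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:cpt2}]
The map $\Pi$ is the push-forward under the submersion $(\eta,x)\mapsto\eta+x$, and \eqref{E:lift} extends by continuity to compactly supported distributions. The operator $Q$ does not enlarge supports in $x$. So it suffices to write $\varphi=\Pi h$ with $h$ supported in $G_{q,n}\times K$, and with $h$ smooth if $\varphi$ is smooth.

We may assume that $K$ contains a ball about $0$, and we fix a Riemannian metric on $G(q,n)$. By convexity, for $0\le t<t'\le1$ the set $t'K$ contains the $c(t'-t)$-neighborhood of $tK$. After decreasing $c>0$, the same is true of $(t'K)_q$ and $(tK)_q$.

Let $\varphi\in\cD_K$, and put $K^j=(1-2^{-j})K$. For $j\ge1$ choose smooth functions $\zeta_j$ on $G(q,n)$ and $\theta_j$ on $\R^n$, with values in $[0,1]$ and with derivatives of order $l$ of size $O(2^{jl})$, such that
$$\zeta_j=1\text{ on }K^j_q,\quad\operatorname{supp}\zeta_j\subset K^{j+1}_q,\qquad\theta_j=1\text{ on }K^{j+2},\quad\operatorname{supp}\theta_j\subset K .$$
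Put $\zeta_0=0$. Regarding $\theta_j$ as a function on $G_{q,n}\times\R^n$, we have $\Pi\theta_j\ge c'2^{-jq}$ on $K^{j+1}_q$. Dilation shows that each point of $K_q\setminus K_q^{j-1}$ lies within $O(2^{-j})$ of the complement of $K_q$. By Taylor's formula, $\varphi_j=(\zeta_j-\zeta_{j-1})\varphi$ is thus $O(2^{-jN})$ in $C^\infty$ for every $N$, and $\sum_j\varphi_j=\varphi$. Hence
$$h(\eta,x)=\sum_{j\ge1}\theta_j(x)\,\frac{\varphi_j}{\Pi\theta_j}(\eta+x)$$
converges in $C^\infty$, and it has the required properties.

Let $\varphi\in\cE'_K$. The set $K_q$ is connected, and two of its points at a small distance $\varepsilon$ can be joined within it by a path of length $O(\varepsilon)$: contract both by the factor $1-C\varepsilon$, with $C$ large, and join the images by a geodesic. For a compact set with this property, Whitney's extension theorem implies (\cite[Theorem 2.3.10]{Ho}) that, for some $N$,
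$$|\langle\varphi,\phi\rangle|\le C\sum_{l\le N}\sup_{K_q}|\nabla^l\phi|,\qquad\phi\in C^\infty(G(q,n)).$$
Our submersion maps $G_{q,n}\times K$ onto $K_q$. So the right side is dominated by the corresponding seminorm of $(\eta,x)\mapsto\phi(\eta+x)$ on $G_{q,n}\times K$. The Hahn--Banach theorem now gives a distribution $h$ supported there with $\Pi h=\varphi$.
\end{proof}

\section{The Dual Transform.}

For $p+q>n$, the range of $\cR^*$ on smooth functions was found in \cite{GK2}. We conclude with the remaining cases. Part (a) below follows from Theorem~\ref{T:cpt1} by the duality argument used for $p=0$ in \cite{Her,Go}. Part (b) uses the description of the compact transform as a Fourier transform on matrix space, as in \cite{GGR}.

\begin{theorem}\label{T:dual}
{\rm(a)} If $p+q\le n-1$, then $\cR^*C^\infty(G(q,n))=C^\infty(G(p,n))$.

{\rm(b)} If $p+q=n$, then $\cR^*C^\infty(G(q,n))$ consists of the $\psi\in C^\infty(G(p,n))$ such that $V_J\psi=0$ for all $J$ with $|J|=2p+1$.
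\end{theorem}

\begin{proof}
(a) A continuous linear map of Fr\'echet spaces is onto if its transpose is injective with weak$^*$ closed range \cite[Theorem 37.2]{Tr}. By Theorem~\ref{T:cpt1}, the transpose of $\cR^*$ is injective with range $\cN$.

(b) Here $m=p\ge1$. The $q$-dimensional subspaces of $\R^{n-1}$ have codimension $p-1$, so $X^p$ acts as $0$ on $G_{q,n-1}$, by \eqref{E:pf}. By \eqref{E:VJ} and rotation invariance, the operators $V_J$ with $|J|=2p+1$ act as $0$ on $G(q,n)$. Since $\cR^*$ commutes with $M(n)$, the equations are necessary.

Conversely, let $\psi$ satisfy them. The compact dual transform $R^*:C^\infty(G_{q,n})\to C^\infty(G_{p,n})$ becomes $R$ on passing to orthogonal complements, so it is an isomorphism. There is thus a smooth function $g$ on $G_{q,n}\times\R^n$ with $\psi(\sigma+x)=R^*[g(\cdot,x)](\sigma)$. It suffices to prove that $\nabla_xg(\eta,x)\perp\eta$, for then $g(\eta,x)=\phi(\eta+x)$ with $\phi$ smooth, and $\psi=\cR^*\phi$.

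Fix $x$, and put $\gamma=\nabla_xg(\cdot,x)$. For an $n\times p$ matrix $Y$ of rank $p$, with columns $Y_i$, put
$$\rho(Y)=\det(Y^TY)^{1/2},\qquad H_\lambda(Y)=\rho(Y)^\lambda\,R^*\gamma(\spn Y),\qquad H=H_{-p}.$$
Thus $H=\nabla_x[\rho(Y)^{-p}\psi(\spn Y+x)]$. Let $d_i$ be exterior multiplication by the gradient in $Y_i$, and let $\Theta=d_1\cdots d_pH$.

\underline{Step 1.} {\it $\Theta=0$ on the matrices of rank $p$.}

In the variables $(Y,x)$, $E$ acts as $-\partial_x$ and $X$ as $\pm(\sum_iY_i\wedge\partial_{Y_i}+x\wedge\partial_x)$. As in \eqref{E:pf}, the equations $V_J\psi=0$ give
\begin{equation}\label{E:wedge}
Y_1\wedge\dots\wedge Y_p\wedge\Theta=0 .
\end{equation}
Let $\iota$ be contraction with $Y_1$. On forms of degree $r$ we have $\iota d_j+d_j\iota=Y_1\cdot\partial_{Y_j}+r\delta_{1j}$. For $j\ge2$, the operator $Y_1\cdot\partial_{Y_j}$ kills $H$ and commutes with $d_2,\dots,d_p$. Also $\iota H=0$. So $\Theta'=d_2\cdots d_pH$ satisfies $\iota\Theta'=0$. It is a form of degree $p$, homogeneous of degree $-p$ in $Y_1$. Hence $\iota\Theta=(Y_1\cdot\partial_{Y_1}+p)\Theta'=0$. The same holds for every column, so $\Theta(Y)\in\bigwedge^{p+1}(\spn Y)^\perp$. Now \eqref{E:wedge} gives $\Theta=0$.

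\underline{Step 2.} {\it $d_1\cdots d_pH=0$ as a distribution on the space of all $n\times p$ matrices.}

The function $\rho^\lambda$ is locally integrable for $\operatorname{Re}\lambda>p-n-1$. The pointwise derivative $d_1\cdots d_pH_\lambda$ is multiplied by $|\det A|^\lambda(\det A)^{-1}$ under $Y\mapsto YA$, $A\in GL(p)$. It is therefore $\rho^{\lambda-1}$ times a polynomial in $\lambda$ with bounded coefficients, and defines a holomorphic family of distributions for $\operatorname{Re}\lambda>p-n=-q$. For large $\operatorname{Re}\lambda$, $H_\lambda$ is of class $C^p$, and this family agrees with the distributional derivative. By analytic continuation they agree at $\lambda=-p>-q$.

\underline{Step 3.} On the $p\times n$ matrices $Z$, with rows $Z_i$, put $\Gamma(Z)=\rho(Z^T)^{p-n}\gamma(\ker Z)$. Write $Z=A\xi$, with $A$ a $p\times p$ matrix and $\xi$ having orthonormal rows. Then $dZ=c\,|\det A|^{n-p}dA\,d\xi$. So $\Gamma$ is locally integrable and tempered, and its Fourier transform is a nonzero multiple of the measure
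$$\int\gamma(\ker\xi)\,\delta(\xi Y)\,d\xi .$$
Here $\delta(\xi Y)$ is Lebesgue measure on $(\ker\xi)^p$, which gives no mass to the matrices of rank less than $p$. On the matrices of rank $p$ the integral is a nonzero multiple of $H$, by the argument for \eqref{E:delta}. Thus $H$ is a nonzero multiple of the Fourier transform of $\Gamma$, and Step 2 gives $Z_1\wedge\dots\wedge Z_p\wedge\Gamma(Z)=0$. This says that $\gamma(\eta)\perp\eta$ for all $\eta$, as required.
\end{proof}

\end{document}
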